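\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\td}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\CE}[2]{\mathbb{E}\left[#1\,\middle|\,\F_{#2}\right]}

\begin{document}

\title{{\bf\large On the Characterisation of Dynamic Deviation Measures: a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small{\bf Abstract.} In this paper we give a short proof of the theorem of Pistorius and Stadje that, in a Brownian--Poisson filtration, the dominated dynamic deviation measures are exactly the $g$-deviation measures. We define the driver $g$ as the pointwise supremum of countably many linear functions supplied by the Hahn--Banach theorem, so that no family of densities has to be constructed or regularised. Strict positivity of $g$ follows by a separation argument. The same proof gives the integral representation in the absence of domination, together with the exact growth condition on the driver.}
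\end{quote}

\section{Introduction}

Since Markowitz (1952) the risk of a financial position has often been described by its dispersion around the mean. Rockafellar {\em et al.}\ (2006) turned this idea into a system of axioms, and Pistorius and Stadje (2016) extended the axioms to continuous time. Their main result, Theorem~3.2, identifies the dynamic deviation measures that satisfy a domination condition with the solutions of a class of backward stochastic differential equations (BSDEs).\footnote{Definitions and numbered results of Pistorius and Stadje (2016) are quoted from the arXiv version of April 2016.} For results of the same kind on non-linear expectations and risk measures see Coquet {\em et al.}\ (2002), Royer (2006) or Ferrari {\em et al.}\ (2026). The representation is applied to risk sharing in Stadje (2018), and deviation measures obeying a different recursion are studied in Jia and Zhao (2022). We give here a simpler proof of the theorem. It uses the martingale representation theorem, the Hahn--Banach theorem and elementary integration theory.
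\smallskip

\noindent{\bf (Conditional) deviation measures.} Let $(\Omega,\F,(\F_t)_{t\in[0,T]},\mathbb P)$ be a filtered probability space. We write $I_A$ for the indicator of a set $A$, and a subscript $+$ marks the non-negative elements of a space.

\begin{definition}
An {\em $\F_t$-conditional deviation measure} is a map $D_t:L^2(\F_T)\to L^2_+(\F_t)$ such that, for all $X,Y\in L^2(\F_T)$,
\begin{itemize}
\item[{\rm(D1)}] $D_t(X+m)=D_t(X)$ whenever $m\in L^\infty(\F_t)$;
\item[{\rm(D2)}] $D_t(aX)=aD_t(X)$ whenever $a\in L^\infty_+(\F_t)$;
\item[{\rm(D3)}] $D_t(X+Y)\le D_t(X)+D_t(Y)$;
\item[{\rm(D4)}] $D_t(X)=0$ precisely when $X$ is $\F_t$-measurable.
\end{itemize}
\end{definition}

For $m\in L^2(\F_t)$ we have $D_t(\pm m)=0$ by (D4), so that $D_t(X+m)\le D_t(X)\le D_t(X+m)$ by (D3). Together with (D2) this gives
\begin{equation}\label{local}
D_t(m+I_AX)=I_AD_t(X),\qquad m\in L^2(\F_t),\ A\in\F_t.
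\end{equation}

\noindent{\bf Dynamic deviation measures.} Two further axioms express lower semi-continuity and time-consistency.

\begin{definition}
A {\em dynamic deviation measure} is a family $D=(D_t)_{t\in[0,T]}$ of $\F_t$-conditional deviation measures such that
\begin{itemize}
\item[{\rm(D5)}] if $X^n\to X$ in $L^2(\F_T)$, then $D_t(X)\le\liminf_nD_t(X^n)$ a.s.\ along a subsequence;
\item[{\rm(D6)}] $D_s(X)=D_s(\CE{X}{t})+\CE{D_t(X)}{s}$ for all $s\le t$ and $X\in L^2(\F_T)$.
\end{itemize}
\end{definition}

\begin{remark}
The subsequence in (D5) is not mentioned in Pistorius and Stadje (2016), but some such convention is needed. If $\F_t$ is atomless, there are $A_n\in\F_t$ with $\mathbb P(A_n)\to0$ that cover almost every point infinitely often. Then $I_{A_n^c}X\to X$ in $L^2$, while $\liminf_nD_t(I_{A_n^c}X)=0$ by \eqref{local}. An almost sure inequality along the full sequence would thus force $D_t\equiv0$. Theorem~\ref{Main} is not sensitive to the choice of convention: its direct part does not use (D5), and in the converse part $D_t$ is Lipschitz continuous from $L^2$ to $L^2$.
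\end{remark}

\noindent{\bf Method.} The original proof, which is the only one we know of, constructs the driver $g(\cdot,z)$ separately for each vector $z$. A set function is shown to be a measure by a case analysis on predictable rectangles, and its Radon--Nikodym density is taken. The resulting uncountable family of densities is regularised by martingale convergence, and $D$ is then recovered from $g$ by approximation in four steps.

We regard $D_0$ as a sublinear functional $\Phi$ of the integrand in the martingale representation. It is therefore the supremum of countably many linear functionals, given by predictable processes $U^n$, and we put
$$g(t,\omega,z)=\sup_n\,U^n_t(\omega)\cdot z.$$
Measurability, convexity and homogeneity of $g$ are visible from this formula. Time-consistency makes $\Phi$ additive over predictable partitions, and one chain of inequalities then identifies $\Phi$ with the integral of $g$ for all integrands at once.

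\begin{remark}[Relation to earlier work]
The ingredients of this argument are classical. Exchanging a supremum and an integral by pasting along a finite partition is a standard device in the theory of integral functionals and decomposable sets; see Rockafellar (1968), Hiai and Umegaki (1977), and Bouchitt\'e and Valadier (1988). The last two papers contain general representation theorems for additive functionals, none of which is used here. The proof of Lemma~\ref{additive}(ii) imitates Carath\'eodory's treatment of measurable sets. Dual sets of deviation measures go back to Rockafellar {\em et al.}\ (2006), and the description of stable dual sets by pointwise constraints on integrands to Delbaen (2006). Pistorius and Stadje (2016, Section~4) deduce such a description from their characterisation theorem, whereas we start from the dual set. The easy parts of the theorem, namely uniqueness and Proposition~\ref{easy}, are proved essentially as in their paper.
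\end{remark}

\noindent{\bf Contents.} Section~\ref{sec:g} fixes the setting and recalls $g$-deviation measures. The characterisation theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:nondom} we apply the same construction without the domination condition.

\section{$g$-deviation measures}\label{sec:g}

From now on $(\F_t)$ is the completed right-continuous filtration generated by a standard $d$-dimensional Brownian motion $W$ and an independent Poisson random measure $N$ on $[0,T]\times(\R^k\setminus\{0\})$. The intensity of $N$ is $\td t\,\nu(\td x)$ for a L\'evy measure $\nu$, and $\tilde N$ is the compensated measure. Let $\mathcal P$ be the predictable $\sigma$-algebra, equipped with the finite measure $\eta=\td t\times\td\mathbb P$. It is generated by the sets $(t,T]\times A$ with $A\in\F_t$, together with the $\eta$-null sets $\{0\}\times A$ with $A\in\F_0$.

We treat the Brownian and jump integrands together, by means of the Hilbert spaces
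$$\HH=\R^d\times L^2(\nu),\qquad \LL=L^2([0,T]\times\Omega,\mathcal P,\eta;\HH).$$
Inner product and norm are written $u\cdot z$ and $|z|$ in $\HH$, and $\langle U,Z\rangle=\int U\cdot Z\,\td\eta$ and $\|Z\|$ in $\LL$. We fix a countable dense subset $\HH_0$ of $\HH$. For $Z=(H,\tilde H)\in\LL$ put
$$J(Z)=\int_0^TH_s\,\td W_s+\int_0^T\!\!\int_{\R^k\setminus\{0\}}\tilde H_s(x)\,\tilde N(\td s\times\td x).$$
The It\^o isometry and the martingale representation theorem (Jacod and Shiryaev (2003), Theorem~III.4.34) state that $J$ is a linear isometry of $\LL$ onto the mean-zero elements of $L^2(\F_T)$. Thus every $X\in L^2(\F_T)$ equals $\E{X}+J(Z^X)$ for a unique $Z^X\in\LL$, its {\em representing pair}. Since $\F_T$ is countably generated up to null sets, $\LL$ is separable. The $\sigma$-algebra $\F_0$ is trivial. Writing $X_t=\CE{X}{t}$, we have the usual identities
\begin{equation}\label{ito}
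Z^{X_t}=I_{[0,t]}Z^X,\qquad J(aI_{(t,T]}Z^X)=a(X-X_t),\quad a\in L^\infty(\F_t).
\end{equation}

\begin{definition}
A {\em driver function} is a $\mathcal P\otimes\mathcal B(\HH)$-measurable map $g:[0,T]\times\Omega\times\HH\to\R_+$ such that, for $\eta$-a.e.\ $(t,\omega)$, the function $g(t,\omega,\cdot)$ is lower semi-continuous on $\HH$ and vanishes at $0$ and nowhere else. It is {\em sublinear} if $\eta$-almost all of these functions are convex and positively homogeneous. It has {\em linear growth} if, for some constant $K>0$, $\eta$-almost all of them satisfy $g(t,\omega,z)^2\le1+K^2|z|^2$ on $\HH$.
\end{definition}

We usually suppress $\omega$. If $g$ is sublinear and of linear growth, scaling and subadditivity give, outside an $\eta$-null set,
\begin{equation}\label{lip}
g(t,z)\le K|z|,\qquad|g(t,z)-g(t,z')|\le K|z-z'|,\qquad z,z'\in\HH.
\end{equation}

\begin{definition}
For a sublinear driver function $g$ of linear growth, the {\em $g$-deviation measure} is defined by $D^g_t(X)=Y_t$, where $(Y,\zeta)$ solves the BSDE
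\begin{equation}\label{bsde}
Y_t=\int_t^Tg(s,Z^X_s)\,\td s-J(I_{(t,T]}\zeta),\qquad t\in[0,T],
\end{equation}
with $\zeta\in\LL$ and $Y$ c\`adl\`ag, adapted and such that $\E{\sup_tY_t^2}<\infty$.
\end{definition}

\begin{proposition}\label{easy}
Let $g$ be a sublinear driver function and put
\begin{equation}\label{rep}
D_t(X)=\CE{\int_t^Tg(s,Z^X_s)\,\td s}{t},\qquad t\in[0,T],\ X\in L^2(\F_T).
\end{equation}

\noindent{\bf (i)} If $g$ has linear growth, then \eqref{bsde} has a unique solution and $D^g=D$. Each $D_t$ is then Lipschitz continuous from $L^2(\F_T)$ to $L^2(\F_t)$.

\noindent{\bf (ii)} If all the random variables \eqref{rep} are square-integrable, then $D$ is a dynamic deviation measure.
\end{proposition}

\begin{proof}
{\bf (i)} By \eqref{lip}, $G=\int_0^Tg(s,Z^X_s)\,\td s$ is square-integrable. The pair $Y_t=\CE{G}{t}-\int_0^tg(s,Z^X_s)\,\td s$, $\zeta=Z^G$ solves \eqref{bsde}. For any solution, conditioning on $\F_t$ gives $Y_t=D_t(X)$, and the equation at $t=0$ then determines $\zeta$. By \eqref{lip} and the Cauchy--Schwarz inequality, $K\sqrt T$ is a Lipschitz constant for $D_t$.

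{\bf (ii)} By \eqref{ito}, $Z^{aX+m}=aZ^X$ on $(t,T]\times\Omega$ for $a,m\in L^\infty(\F_t)$, which gives (D1) and (D2). Subadditivity of $g$ gives (D3). Next, $D_t(X)=0$ means that $I_{(t,T]}Z^X=0$, that is, $X=X_t$; this is (D4). For (D5), pass to a subsequence along which $Z^{X^n}\to Z^X$ $\eta$-a.e., and use the lower semi-continuity of $g$ and Fatou's lemma. Finally, (D6) follows by splitting the integral over $(s,T]$ at $t$, since $Z^{X_t}=I_{[0,t]}Z^X$ and $g(\cdot,0)=0$.
\end{proof}

\section{Characterisation theorem}\label{sec:main}

Domination is measured against the $g$-deviation measure with driver $\lambda|z|$.

\begin{definition}
Let $\lambda>0$. We say that a dynamic deviation measure $D$ is {\em $\lambda$-dominated} if
$$D_t(X)\le\lambda\,\CE{\int_t^T|Z^X_s|\,\td s}{t},\qquad t\in[0,T],\ X\in L^2(\F_T).$$
\end{definition}

\begin{theorem}[Pistorius and Stadje]\label{Main}
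For a family $D$ of maps $D_t:L^2(\F_T)\to L^2_+(\F_t)$, $t\in[0,T]$, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $D$ is a $\lambda$-dominated dynamic deviation measure for some $\lambda>0$;
\item[{\rm(b)}] $D=D^g$ for a convex, positively homogeneous driver function $g$ of linear growth.
\end{itemize}
Any two such drivers of $D$ coincide on all of $\HH$ for $\eta$-a.e.\ $(t,\omega)$.
\end{theorem}

\begin{proof}
We begin with uniqueness. By \eqref{rep} we have $D^g_0(J(I_Cz))=\int_Cg(\cdot,z)\,\td\eta$ for $C\in\mathcal P$ and $z\in\HH$. Hence two drivers of $D$ agree on $\HH_0$ outside a single null set, and then on $\HH$ by \eqref{lip}. The implication (b)$\Rightarrow$(a), with $\lambda=K$, is given by Proposition~\ref{easy} and \eqref{lip}.

Assume (a) and define
$$\Phi(Z)=D_0(J(Z)),\qquad Z\in\LL.$$
This functional is sublinear by (D2) and (D3). By (D4), domination and the Cauchy--Schwarz inequality, we have with $c=\lambda\sqrt T$
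\begin{equation}\label{bound}
0<\Phi(Z)\le c\|Z\|,\qquad Z\ne0.
\end{equation}
In particular $\Phi$ is Lipschitz continuous. Consider the dual set
$$\mathcal S=\{U\in\LL:\ \langle U,Z\rangle\le\Phi(Z)\text{ for all }Z\in\LL\}.$$
By the Hahn--Banach theorem, for each $Z$ there is a linear functional $\ell\le\Phi$ with $\ell(Z)=\Phi(Z)$. It is bounded by \eqref{bound}, and so has the form $\langle U,\cdot\rangle$ with $U\in\mathcal S$. Choose a dense sequence $(U^n)_{n\ge1}$ in $\mathcal S$ with $U^1=0$. Then
\begin{equation}\label{sup}
\Phi(Z)=\sup_n\,\langle U^n,Z\rangle,\qquad Z\in\LL.
\end{equation}
Fix a predictable version of each $U^n$ and set
\begin{equation}\label{g}
g(t,\omega,z)=\sup_n\,U^n_t(\omega)\cdot z\ \in[0,\infty].
\end{equation}
As a countable supremum, $g$ is $\mathcal P\otimes\mathcal B(\HH)$-measurable. For every $(t,\omega)$ it is convex, positively homogeneous and lower semi-continuous in $z$, and it vanishes at $z=0$.

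We need two lemmas, which are proved at the end of the section. The first expresses time-consistency in terms of $\Phi$.

\begin{lemma}\label{additive}
{\bf (i)} $\Phi(I_{(t,T]\times A}Z^X)=\E{I_AD_t(X)}$ for $t\in[0,T]$, $A\in\F_t$ and $X\in L^2(\F_T)$.

\noindent{\bf (ii)} $\Phi(Z)=\Phi(I_CZ)+\Phi(I_{C^c}Z)$ for $C\in\mathcal P$ and $Z\in\LL$.
\end{lemma}

\noindent The second transfers the properties of $\Phi$ to $g$.

\begin{lemma}\label{driver}
{\bf (i)} $\Phi(Z)=\E{\int_0^Tg(s,Z_s)\,\td s}$ for $Z\in\LL$.

\noindent{\bf (ii)} For $\eta$-a.e.\ $(t,\omega)$, the only zero of $g(t,\omega,\cdot)$ is $z=0$.
\end{lemma}

\noindent The first parts of the two lemmas give
$$\E{I_AD_t(X)}=\Phi(I_{(t,T]\times A}Z^X)=\E{I_A\int_t^Tg(s,Z^X_s)\,\td s},\qquad A\in\F_t,$$
which is \eqref{rep}.

It remains to bound $g$. For $C=\{|U^n|>\lambda\}$, domination yields
$$\int_C|U^n|^2\,\td\eta=\langle U^n,I_CU^n\rangle\le\Phi(I_CU^n)\le\lambda\int_C|U^n|\,\td\eta,$$
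so that $\eta(C)=0$. The versions in \eqref{g} may therefore be chosen with $|U^n|\le\lambda$ everywhere, and then $g(t,z)\le\lambda|z|$. In view of Lemma~\ref{driver}(ii), $g$ is a sublinear driver function of linear growth, and $D=D^g$ by Proposition~\ref{easy}(i).
\end{proof}

\subsubsection*{Proofs of Lemmas~\ref{additive} and \ref{driver}}

\begin{proof}[Proof of Lemma~\ref{additive}]
{\bf (i)} For $m\in L^2(\F_t)$ the random variable $m+I_A(X-X_t)$ has $\F_t$-conditional mean $m$. Hence (D6) and \eqref{local} give
\begin{equation}\label{split}
D_0(m+I_A(X-X_t))=D_0(m)+\E{I_AD_t(X)}.
\end{equation}
By \eqref{ito}, the assertion is the case $m=0$.

{\bf (ii)} Let $\mathcal C$ be the class of those $C\in\mathcal P$ for which the identity holds for every $Z$. If $C=(t,T]\times A$ with $A\in\F_t$ and $X=J(Z)$, then $J(I_{C^c}Z)=X_t+I_{A^c}(X-X_t)$. By \eqref{split} and (D6),
$$\Phi(I_CZ)+\Phi(I_{C^c}Z)=\E{I_AD_t(X)}+D_0(X_t)+\E{I_{A^c}D_t(X)}=D_0(X)=\Phi(Z).$$
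Thus $\mathcal C$ contains these sets, and it clearly contains the predictable null sets. It suffices to show that $\mathcal C$ is a $\sigma$-algebra.

The class is closed under complements. It is closed under intersections, because for $B,C\in\mathcal C$ subadditivity gives
$$\Phi(Z)=\Phi(I_{B\cap C}Z)+\Phi(I_{B\setminus C}Z)+\Phi(I_{B^c}Z)\ge\Phi(I_{B\cap C}Z)+\Phi(I_{(B\cap C)^c}Z)\ge\Phi(Z).$$
It is closed under increasing unions, because $C_n\uparrow C$ implies $I_{C_n}Z\to I_CZ$ in $\LL$ and $\Phi$ is continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{driver}]
{\bf (i)} Fix $Z\in\LL$ and $j\ge1$. Partition $[0,T]\times\Omega$ into predictable sets $C_1,\ldots,C_j$ according to the first index at which $\max_{n\le j}U^n\cdot Z$ is attained. Since $U^n\in\mathcal S$, repeated use of Lemma~\ref{additive}(ii) gives
$$\langle U^j,Z\rangle\le\int\max_{n\le j}\,(U^n\cdot Z)\,\td\eta=\sum_{n=1}^j\langle U^n,I_{C_n}Z\rangle\le\sum_{n=1}^j\Phi(I_{C_n}Z)=\Phi(Z).$$
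Take the supremum over $j$. On the left we obtain $\Phi(Z)$ by \eqref{sup}. The integrands are non-negative and increase to $g(\cdot,Z)$, so the assertion follows by monotone convergence.

{\bf (ii)} Let $\Gamma$ consist of all $V\in\LL$ such that, for $\eta$-a.e.\ $(t,\omega)$,
$$V_t(\omega)\cdot z\le0\quad\text{for every zero $z$ of }g(t,\omega,\cdot).$$
Then $\Gamma$ is a convex cone, and it contains each $U^n$ by \eqref{g}. It is closed, since a convergent sequence in $\LL$ has an $\eta$-a.e.\ convergent subsequence.

If $\Gamma\ne\LL$, separating a point from this cone gives $Z\ne0$ with $\langle V,Z\rangle\le0$ for all $V\in\Gamma$. Then $\Phi(Z)\le0$ by \eqref{sup}, contrary to \eqref{bound}. Hence $\Gamma=\LL$, and in particular $\Gamma$ contains the countably many constant processes $e\in\HH_0$. So, outside a single null set, every zero $z$ of $g(t,\omega,\cdot)$ satisfies $e\cdot z\le0$ for all $e\in\HH_0$. Letting $e\to z$ gives $z=0$.
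\end{proof}

\begin{remark}
Lemma~\ref{driver}(ii) is required by the definition of a driver function, while the proof in Pistorius and Stadje (2016) records only that $g\ge0$ and $g(\cdot,0)=0$. It would not be enough to show that $g(\cdot,z)>0$ a.e.\ for each fixed $z\ne0$. On $\R^2$ the function $|z_1-tz_2|$ has that property, and yet for every $t$ it vanishes at $z=(t,1)$.
\end{remark}

\section{Representation without domination}\label{sec:nondom}

Up to its final paragraph, the proof of Theorem~\ref{Main}, including both lemmas, uses domination only through the bound \eqref{bound}. That bound holds for every dynamic deviation measure. We therefore obtain the general integral representation directly, without the conditional duality and truncation used for Theorem~4.1 in Pistorius and Stadje (2016).

\begin{theorem}\label{Nondom}
For a family $D$ of maps $D_t:L^2(\F_T)\to L^0(\F_t)$, $t\in[0,T]$, the following are equivalent:
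\begin{itemize}
\item[{\rm(a)}] $D$ is a dynamic deviation measure;
\item[{\rm(b)}] \eqref{rep} holds for a sublinear driver function $g$ with $g(s,z)\le\kappa_s|z|$, where $\kappa\ge0$ is predictable and
\begin{equation}\label{kappa}
\CE{\int_t^T\kappa_s^2\,\td s}{t}\in L^\infty(\F_t)\quad\text{for each }t\in[0,T];
\end{equation}
\item[{\rm(c)}] \eqref{rep} holds for a sublinear driver function $g$, and every $D_t(X)$ is square-integrable.
\end{itemize}
The driver is unique in the sense of Theorem~\ref{Main}.
\end{theorem}

We use the following standard consequence of Baire's theorem.

\begin{lemma}\label{baire}
A finite, non-negative, lower semi-continuous sublinear functional $p$ on a Banach space satisfies $p\le c\|\cdot\|$ for some $c>0$. In particular it is continuous.
\end{lemma}

\begin{proof}
One of the closed sets $\{p\le n\}$ contains a closed ball, say with centre $x_0$ and radius $r>0$. For $\|x\|\le r$ we have $p(x)\le p(x_0+x)+p(-x_0)\le n+p(-x_0)$, and the bound follows by scaling.
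\end{proof}

\begin{proof}[Proof of Theorem~\ref{Nondom}]
By Lemma~\ref{baire} a sublinear driver function is continuous in $z$ outside a null set, so uniqueness follows as in Theorem~\ref{Main}. The conditional Cauchy--Schwarz inequality gives (b)$\Rightarrow$(c), and Proposition~\ref{easy}(ii) gives (c)$\Rightarrow$(a).

Assume (a). The functional $p_t(Z)=\|D_t(J(Z))\|_{L^2}$ is finite and sublinear on $\LL$. It is lower semi-continuous by (D5) and Fatou's lemma, applied to a subsequence that realises the lower limit. Hence $p_t\le c_t\|\cdot\|$ for some $c_t>0$. As $p_0=\Phi$, this and (D4) give \eqref{bound}. By Section~\ref{sec:main}, the function \eqref{g} satisfies \eqref{rep} and Lemma~\ref{driver}(ii).

Put $\kappa=\sup_n|U^n|$. At each $(s,\omega)$ let $V^j$ be the first of $U^1,\ldots,U^j$ that has maximal length. Then $V^j\in\LL$, $|V^j|\uparrow\kappa$ and $g(\cdot,V^j)\ge|V^j|^2$. Fix $t$ and $j$, and set
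$$R=\CE{\int_t^T|V^j_s|^2\,\td s}{t},\qquad A=\{R>c_t^2\},\qquad Z=I_{(t,T]\times A}V^j.$$
By \eqref{rep} we have $D_t(J(Z))\ge I_AR$, so that
$$\E{I_AR^2}\le p_t(Z)^2\le c_t^2\|Z\|^2=c_t^2\,\E{I_AR}<\infty.$$
This forces $\mathbb P(A)=0$, that is, $R\le c_t^2$. Letting $j\to\infty$ proves \eqref{kappa}. In particular $\{\kappa=\infty\}$ is $\eta$-null, and we redefine all $U^n$ to be zero there. Then $g(s,z)\le\kappa_s|z|<\infty$ everywhere, and $g$ is a driver function as in (b).
\end{proof}

\begin{example}
Theorem~4.1 in Pistorius and Stadje (2016) is stated with the condition that $\E{\int_0^Tg(s,Z^X_s)^2\,\td s}<\infty$ for all $X$. This implies the integrability in (c), but it is not necessary. The driver $g(s,z)=s^{-1/4}|z|$, $s>0$, satisfies (b), and so is the unique driver of a dynamic deviation measure. For $X=\int_0^Ts^{-1/4}\,\td W^1_s\in L^2(\F_T)$, however,
$$\int_0^Tg(s,Z^X_s)^2\,\td s=\int_0^Ts^{-1}\,\td s=\infty.$$
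That condition should therefore be replaced by the one in (b) or in (c).
\end{example}

\end{document}
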